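# A comparison proof of the moderate deviation principle for stationary many-server queues

Claude

*Autonomous unpublished manuscript*

**Abstract.** Puhalskii (2025) showed that the stationary number of customers in a GI/GI/$n$ queue obeys a moderate deviation principle in heavy traffic, with a quasipotential as rate function. We give a short proof. An exact comparison inequality for the stationary queue reduces the theorem to finite-dimensional estimates for the infinite-server queue. No a priori estimate on the $n$-server queue is needed. The proof also removes all moment hypotheses of growing order, and the restrictions on the scale within the moderate deviation range.

## 1. The theorem

For each $n$, consider a first-come-first-served queue with $n$ servers. Service times are i.i.d. and independent of the arrivals. Their distribution function $F$ is continuous, with $F(0)=0$ and mean $1/\mu<\infty$. Write $\bar F=1-F$ and $(g*F)(t)=\int_0^\infty g(t-s)\,dF(s)$.

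Let $b_n\to\infty$ with $b_n/\sqrt n\to0$, and put $a_n=b_n\sqrt n$. Every large deviation principle (LDP) below has speed $b_n^2$ and a rate function with compact level sets. We assume:

* **(H1)** Arrivals form a renewal process $A_n^\circ$ whose interarrival time $\xi_n$ is positive, spread out, and has mean $1/\lambda_n$.
* **(H2)** The processes $W_n^\circ(t)=(A_n^\circ(t)-\lambda_nt)/a_n$ obey the LDP in $D(\mathbb R_+,\mathbb R)$. The rate is $(2\sigma^2)^{-1}\int_0^\infty\dot w^2$ for absolutely continuous $w$ with $w(0)=0$, and $\infty$ otherwise. Here $\sigma>0$.
* **(H3)** $\beta_n:=(n-\lambda_n/\mu)/a_n\to\beta>0$.
* **(H4)** $\sup_nE(n\xi_n)^2<\infty$.

For $q\in D(\mathbb R_+,\mathbb R)$, let $I^Q(q)$ be the infimum of $\frac12\int_0^\infty\dot w^2+\frac12\int_0^\infty\!\int_0^1\dot k^2$ over pairs $(\dot w,\dot k)$ such that $\int_0^1\dot k(x,t)\,dx=0$ for a.e. $t$ and, for all $t\ge0$,

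$$
q(t)=-\beta+\int_0^tq(t-s)^+dF(s)+\sigma\int_0^t\bar F(t-s)\dot w(s)\,ds+\mu\int_0^t\!\int_0^{F(t-s)}\dot k(x,\mu s)\,dx\,ds. \tag{1}
$$

This equation forces $q(0)=-\beta$. Put $I_T(x)=\inf\{I^Q(q):q(T)=x\}$.

**Theorem.** *Assume (H1)–(H4), and let $Q_n$ be the stationary number of customers in the system. Then $(Q_n-n)/a_n$ obeys the LDP in $\mathbb R$ with rate function the quasipotential*

$$
I(x)=\inf_{T\ge0}I_T(x)=\lim_{T\to\infty}I_T(x). \tag{2}
$$

### Previous results

In the diffusion regime of Halfin and Whitt [10], Reed [16] found the process limit for general service times. Gamarnik and Goldberg [8] proved tightness of the stationary laws, and Aghajani and Ramanan [1] proved their convergence under smoothness assumptions on $F$. Puhalskii [14] obtained the moderate deviation principle for trajectories.

The stationary result is Theorem 2.1 of Puhalskii [15], whose proof is, to my knowledge, the only earlier one. With $\eta$ a service time, that theorem assumes in addition that $F<1$ everywhere, that $b_n^6/n\to0$, and that the following four sequences are bounded:

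$$
\frac{\sqrt n}{b_n}\big(E\xi_n^{b_n^2+1}\big)^{1/b_n^2},\qquad
b_n\sqrt n\,\big(E\xi_n^{b_n^2}\big)^{1/b_n^2},\qquad
\frac{b_n}{\sqrt n}\big(E\eta^{b_n^2+1}\big)^{1/b_n^2},\qquad n^{1/b_n^2}.
$$

The printed statement in [15] has some slips, and we use the version stated and used in its proofs. The endpoint condition is printed as "$q(t)\to x$ as $t\to\infty$". This cannot be read literally (see the remark in Section 3), and the precise form, in [15, Theorem 6.1], is (2). Also, the centred arrival paths are not meant to be nondecreasing, nor $k$ to be nonnegative; see [15, Theorem 3.1].

### What is new

The proof in [15] has five parts:

1. a trajectory LDP for general initial states;
2. exponential tightness of the stationary queue, using the bound of [8] and renewal moments of order $b_n^2$;
3. exponential tightness of the residual service times;
4. a coupling of idempotent processes;
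5. an LDP for mixtures.

We use none of these, and none of the additional hypotheses. In particular, service times need only a finite mean.

The new tool is Lemma 1. It implies that a process which is a strict supersolution of the queueing equation with high probability lies above the stationary queue with high probability, and likewise for subsolutions. We build two such processes from finitely many values of the infinite-server queue.

Lemma 1 adapts Garsia's proof of the maximal ergodic lemma [9], and the observation of Crandall and Tartar [6] that maps preserving order and integrals contract $L^1$. Writing the queue as a corrected infinite-server queue is Reed's idea [16]. Deducing convergence from monotonicity and consistency is familiar from Barles and Souganidis [4].

### Standard facts used

* **Stationary regime** ([13]; [3, Ch. XII]). If $\lambda_n<n\mu$, the queue has a two-sided version in which the arrival epochs, marked by service times and finite waiting times, form a stationary marked point process. Under (H1), the stationary law of the number of customers is unique.
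* **Large deviations** [7, §§2.3, 4.2]. The LDP is preserved by exponential equivalence and by independent products. It is also preserved by measurable maps that are continuous at every point of finite rate (contraction). If $b_n^{-2}\log Ee^{b_n^2\theta\cdot Z_n}$ converges on $\mathbb R^d$ to a quadratic form, then $Z_n$ obeys the LDP with its Legendre transform as rate (Gärtner–Ellis).
* **Bernstein's inequality.** A sum of independent centred variables bounded by $1$, of total variance at most $V$, exceeds $x$ in modulus with probability at most $2\exp(-x^2/(2V+2x))$.
* **Renewal theory** [3, 5, 12]. Lorden's inequality gives $EA^\circ(t)\le\lambda t+\lambda^2E\xi^2$. The stationary version $A$ has $\operatorname{Var}A(t)=\lambda t+2\lambda\int_0^t(EA^\circ(s)-\lambda s)\,ds$. The renewal measure $U=\sum_{j\ge0}F^{*j}$ satisfies $U[x,x+T]\le U[0,T]<\infty$.

We take $n$ large and usually drop it from the notation. Note that $\lambda/n\to\mu$, $a/n\to0$ and $a/b^2\to\infty$.

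A sequence $c_n\ge0$ is **$M$-small** if $\limsup b_n^{-2}\log c_n\le-M$, and **negligible** if it is $M$-small for every $M$. We use the same words for events, referring to their probabilities. For example, $a^me^{-ca}$ is negligible for fixed $m$ and $c>0$.

## 2. The comparison inequality

Fix $n$ and work in the stationary regime. Let $\dots<\tau_0\le0<\tau_1<\dots$ be the arrival epochs, and let $A(t)=\max\{i:\tau_i\le t\}$. Customer $i$ has service time $\eta_i$ and enters service at time $\hat\tau_i$. The numbers in the system with $n$ servers and with infinitely many servers are

$$
Q(t)=\sum_i\mathbf 1\{\tau_i\le t<\hat\tau_i+\eta_i\},\qquad
Q^\infty(t)=\sum_i\mathbf 1\{\tau_i\le t<\tau_i+\eta_i\}.
$$

For a function $L:\mathbb R\to\mathbb Z_+$, define

$$
\chi_i^L(t)=\mathbf 1\{0\le A(t)-i<L(t)\},\qquad SL(t)=\sum_i\chi_i^L(t-\eta_i).
$$

Thus $\chi_i^L(t)$ indicates that $i$ is one of the last $L(t)$ customers to arrive by time $t$, and $\sum_i\chi_i^L=L$. The random map $S$ is increasing.

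Take $L=(Q-n)^+$. Since service is in order of arrival, $\chi_i^L$ is the indicator of the waiting period $[\tau_i,\hat\tau_i)$. Splitting the stay of customer $i$ at time $\tau_i+\eta_i$ gives the exact equation

$$
Q=Q^\infty+S(Q-n)^+. \tag{3}
$$

Fix $\delta>0$. Call a random function *covariant* if it is a measurable functional of the marked point process that commutes with time shifts by multiples of $\delta$. Put $\bar EZ=\delta^{-1}\int_0^\delta EZ(t)\,dt$.

**Lemma 1.** *Let $H$ be a bounded, integer-valued, covariant process, and let*

$$R=Q^\infty+S(H-n)^+-H$$

*be its residual in (3). Then*

$$
\bar E\big[R\,\mathbf 1\{Q>H\}\big]\ \ge\ 0\ \ge\ \bar E\big[R\,\mathbf 1\{Q<H\}\big].
$$

*Proof.* Suppose functions $c_i\ge0$ are attached covariantly to the customers. Group the customers by the cell $[j\delta,(j+1)\delta)$ containing $\tau_i$, and shift time by $j\delta$ in the $j$th group. Stationarity gives

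$$
E\int_0^\delta\sum_ic_i(t)\,dt=E\sum_{i:\,0\le\tau_i<\delta}\ \int_{\mathbb R}c_i(t)\,dt .
$$

The right side does not change when each $c_i$ is translated. Translating $\chi_i^L$ by $\eta_i$ shows that $\bar E\,SL=\bar EL$ for covariant $L$. Translating $\mathbf 1_{[\tau_i,\tau_i+\eta_i)}$ by the waiting time gives Little's law, $\bar E(Q\wedge n)=\bar EQ^\infty=\lambda/\mu$.

Now put $L=(Q-n)^+$, $L'=(H-n)^+$ and $L''=L\wedge L'$. By (3), $R=(Q-H)-(SL-SL')$. We claim that

$$
\begin{aligned}
R\,\mathbf 1\{Q>H\}&\ge(L-L'')-(SL-SL''),\\
-R\,\mathbf 1\{Q<H\}&\ge(L'-L'')-(SL'-SL'').
\end{aligned}
$$

Where $Q>H$, the first inequality holds because $Q-H\ge L-L''$ and $SL'\ge SL''$. Elsewhere it holds because $L=L''$ there and $SL\ge SL''$. The second inequality is symmetric.

The processes $L'-SL'$ and $L''-SL''$ are integrable with $\bar E$-mean zero, since $L'$ and $L''$ are bounded. So is $L-SL$, which equals $Q^\infty-Q\wedge n$ by (3). Applying $\bar E$ finishes the proof. ∎

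## 3. The limit equation

Let $\mathbb H=L^2(\mathbb R\times[0,1])$, with time as the first variable. Define $e_t=e_t^{\rm arr}+e_t^{\rm ser}\in\mathbb H$ by

$$
\begin{aligned}
e_t^{\rm arr}(s,x)&=\sigma\bar F(t-s)\,\mathbf 1\{s\le t\},\\
e_t^{\rm ser}(s,x)&=\sqrt\mu\,\big(\mathbf 1\{x\le F(t-s)\}-F(t-s)\big)\mathbf 1\{s\le t\}.
\end{aligned}
$$

Then $e_t^{\rm arr}\perp e_{t'}^{\rm ser}$ for all $t,t'$. Put $y_h(t)=\langle h,e_t\rangle$.

The formula $h(s,x)=\dot w(s)+\sqrt\mu\,\dot k(x,\mu s)$ identifies the finite-cost controls in (1) with the elements of $\mathbb H$ that vanish at negative times. The cost is then $\frac12\|h\|^2$, and the last two terms of (1) add up to $y_h(t)$.

Let $B_M=\{h:\frac12\|h\|^2\le M\}$ and $K_M=\{y_h:h\in B_M\}$. The $e_t$ are the translates of one $L^2$ function. Hence $K_M$ is shift invariant, uniformly bounded and equicontinuous, and its elements vanish at $\pm\infty$. Since $B_M$ is weakly compact, $K_M$ is compact for locally uniform convergence.

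**Lemma 2.** *For $y\in K_M$ and $\gamma>0$, the equation*

$$
q=y-\gamma+q^+*F\quad\text{on }\mathbb R \tag{4}
$$

*has a unique bounded Borel solution $q[y,\gamma]$. The value $q[y,\gamma](t)$ is jointly continuous on $K_M\times(0,\infty)\times\mathbb R$.*

*Proof. Existence.* Let $y=y_h$ with $h\in B_M$. Choose $T$ so that $\sqrt{2M}\,\|e_0\mathbf 1\{s<-T\}\|\le\gamma/2$, and put $m(t)=\|h\mathbf 1\{t-T\le s\le t\}\|$. Cauchy–Schwarz gives $y\le\|e_0\|m+\gamma/2$, so $(y-\gamma)^+\le\|e_0\|^2m^2/(2\gamma)$. By Fubini's theorem, $m^2*U\le2M\,U[0,T]$. Therefore

$$
(y-\gamma)^+*U\le\|e_0\|^2M\,U[0,T]/\gamma .
$$

The iterates $q_0=y-\gamma$, $q_{j+1}=y-\gamma+q_j^+*F$ increase, and by induction $q_j^+\le(y-\gamma)^+*U$. Their limit is a bounded solution. The bound is uniform over $y\in K_M$ and over $\gamma$ in compact subsets of $(0,\infty)$.

*Uniqueness.* Let bounded Borel functions $u$ and $v$ satisfy (4) with "$\le$" and "$\ge$" respectively. We show that $u\le v$.

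The number $\ell=\limsup_{t\to-\infty}u(t)$ satisfies $\ell\le-\gamma+\ell^+$, so $\ell<0$. Hence $d=(u^+-v^+)^+$ vanishes on some half-line $(-\infty,t_0]$. Also $d\le(u-v)^+\le d*F$. Iterating gives $d(t)\le\|d\|_\infty F^{*j}(t-t_0)\to0$. Thus $d=0$, and so $u\le v$.

*Continuity.* Let $(y_j,\gamma_j)\to(y,\gamma)$. By the uniform bound and Fatou's lemma, $u=\limsup_jq[y_j,\gamma_j]$ and $v=\liminf_jq[y_j,\gamma_j]$ are as in the uniqueness step. So both equal $q[y,\gamma]$. Joint continuity follows from the identity $q[y,\gamma](t)=q[y(t+\cdot),\gamma](0)$. ∎

Define $\varphi(h)=q[y_h,\beta](0)$. By Lemma 2, $\varphi$ is weakly continuous on balls. It is convex, because the iterates $q_j(t)$ are convex in $h$. Also $\varphi(0)=-\beta$.

**Lemma 3.** *As $T\to\infty$, $I_T(x)$ decreases to $J(x):=\inf\{\frac12\|h\|^2:\varphi(h)=x\}$.*

*Proof.* If $h$ vanishes at negative times, then all the iterates equal $-\beta$ on $(-\infty,0]$. So $q[y_h,\beta]$ solves (1) on $\mathbb R_+$. It is the only locally bounded solution, since the modulus $d$ of the difference of two solutions satisfies $d(t)\le F^{*j}(t)\sup_{[0,t]}d$ for every $j$. Shifting time by $T$ gives

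$$
I_T(x)=\inf\{\tfrac12\|h\|^2:\ \varphi(h)=x,\ h=h^T\},\qquad h^T:=h\,\mathbf 1\{s\ge-T\}.
$$

Thus $I_T$ decreases in $T$, and $I_T\ge J$.

Suppose $x>-\beta$ and $\varphi(h)=x$. For $c>1$, convexity gives $\varphi(ch)>x$, so $\varphi(ch^T)>x$ for large $T$. Then $\varphi(c'h^T)=x$ for some $c'\in(0,c)$. Hence $\lim_TI_T(x)\le c^2\|h\|^2/2$. Let $c\downarrow1$ and take the infimum over $h$.

Suppose $x\le-\beta$. Since $\varphi(h)\ge\langle h,e_0\rangle-\beta$, we have $J(x)\ge(x+\beta)^2/(2\|e_0\|^2)$. Take $h=(x+\beta)e_0^T/\|e_0^T\|^2$. Then $y_h\le0$, because $\int_0^1e_0(s,z)e_t(s,z)\,dz\ge0$ for all $s,t$. So $q[y_h,\beta]=y_h-\beta$ and $\varphi(h)=x$. Hence $I_T(x)\le(x+\beta)^2/(2\|e_0^T\|^2)$, which tends to the lower bound for $J(x)$. ∎

**Remark.** The limsup argument in Lemma 2, applied at $+\infty$, shows that every trajectory of finite cost tends to $-\beta$. The literal endpoint condition $q(t)\to x$ would therefore give infinite rate to every $x\ne-\beta$. In contrast, $I(x)=(x+\beta)^2/(2\|e_0\|^2)$ for $x\le-\beta$.

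## 4. The infinite-server queue

Let $\psi:\mathbb H\to\mathbb R^d$ be weakly continuous on balls. Then $J_\psi(z)=\inf\{\frac12\|h\|^2:\psi(h)=z\}$ has compact level sets. Write $Z_n\sim\psi$ if $Z_n$ obeys the LDP with rate $J_\psi$. By Lemma 3, the theorem asserts that $(Q_n-n)/a_n\sim\varphi$.

We use the following standard approximation principle (compare [7, §4.2.2]).

**Lemma 4.** *Suppose that for all $M,\varepsilon>0$ there are $Z_n'\sim\psi'$, coupled with $Z_n$, such that $|\psi-\psi'|\le\varepsilon$ on $B_M$ and $\{|Z_n-Z_n'|>\varepsilon\}$ is $M$-small. Then $Z_n\sim\psi$.*

*Proof.* Let $C$ be closed, with closed $\varepsilon$-neighbourhood $C^\varepsilon$. The upper bound for $P(Z_n'\in C^\varepsilon)$ shows that $\{Z_n\in C\}$ is $\min(M,\inf_{C^{2\varepsilon}}J_\psi)$-small. Let $\varepsilon\to0$ and $M\to\infty$, using compactness of the level sets. For the lower bound, fix $h$ and take $M>\|h\|^2/2$. Then

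$$
P(|Z_n-\psi(h)|<3\varepsilon)\ge P(|Z_n'-\psi'(h)|<\varepsilon)-P(|Z_n-Z_n'|>\varepsilon)\ge e^{-b^2(\|h\|^2/2+o(1))}.\qquad∎
$$

Put $Y(t)=(Q^\infty(t)-\lambda/\mu)/a$. This is a stationary process.

**Lemma 5.** *We have $\sup_nEY(0)^2<\infty$. If $t_j^n\to t_j$ for $j=1,\dots,d$, then $(Y(t_j^n))_{j}\sim(y_h(t_j))_{j}$.*

We use the usual splitting into arrival and service fluctuations, as in [11]. Related sample-path results for shot noise are in [2].

*Proof.* **Step 1: stationary arrivals.** Let $W(t)=(A(t)-\lambda t)/a$ for $t\in\mathbb R$. This process has stationary increments. By the renewal facts and (H4), $EW(t)^2\le C|t|$.

For $x=\varepsilon a/\lambda$, Cauchy–Schwarz and (H4) give

$$
P(\tau_1>x)=\lambda E(\xi-x)^+\le C\,P(\xi>x)^{1/2}=C\,P(W^\circ(x)=-\varepsilon)^{1/2}.
$$

This is negligible by (H2), because $x\to0$. We may take $A(t)=1+A^\circ(t-\tau_1)$ for $t\ge\tau_1$. Then

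$$\sup_{t\ge0}|W(t)-W^\circ((t-\tau_1)^+)|\le(1+\lambda\tau_1)/a.$$

The map $(w,x)\mapsto w((\cdot-x)^+)$ is continuous at $(w,0)$ when $w$ is continuous. Hence $W$, restricted to $\mathbb R_+$, also satisfies (H2).

**Step 2: a tail bound.** Put $\pi(r)=\sup_{0\le t\le1}E(|W(t)|-r)^+$. Cauchy–Schwarz gives $\pi(r)\le C\,P(\sup_{[0,1]}|W|\ge r)^{1/2}$, so $\pi(r)$ is $r^2/(4\sigma^2)$-small.

If $|t'-t|\le m\in\mathbb N$, cutting the interval into $m$ equal parts gives $E(|W(t')-W(t)|-rm)^+\le m\pi(r)$. Now let $|t'-t|\le N\in\mathbb Z_+$ and $T\ge0$. Integrating against $F$ and using Markov's inequality, we get

$$
P\Big(\int_T^\infty|W(t')-W(t-s)|\,dF(s)>(r+1)\int_T^\infty(N+\lceil s\rceil)\,dF(s)\Big)\le\pi(r). \tag{5}
$$

**Step 3: arrival fluctuations.** Let

$$
Y^{\rm arr}(t)=E[Y(t)\mid A]=\int_0^\infty(W(t)-W(t-s))\,dF(s).
$$

Its $L^2$ norm is at most $\int\sqrt{Cs}\,dF(s)$. Also $E\operatorname{Var}(Y(t)\mid A)\le\lambda/(\mu a^2)$. This proves the first assertion.

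Truncate the integral at $s=T$. At the times $t_j^n$, the result depends only on increments of $W$ in a bounded window, which we may move into $\mathbb R_+$ by stationarity. It is jointly continuous in the path and the times at every continuous path. By contraction, the truncated vector is

$$
\sim\Big(\sigma\int_0^T(w(t_j)-w(t_j-s))\,dF(s)\Big)_j,\qquad\text{where }\dot w(s)=\int_0^1h(s,x)\,dx .
$$

As $T\to\infty$, these functions of $h$ converge to $(\langle h,e_{t_j}^{\rm arr}\rangle)_j$ uniformly on balls, because $|w(t)-w(t-s)|\le\sqrt s\,\|h\|$.

Apply (5) with $t'=t$ and $N=0$, choosing first $r$ and then $T$ large. The event that the truncation error exceeds $\varepsilon$ is then $M$-small. Lemma 4 gives $(Y^{\rm arr}(t_j^n))_j\sim(\langle h,e_{t_j}^{\rm arr}\rangle)_j$.

**Step 4: service fluctuations.** Let $\zeta_i(x)=F(x)-\mathbf 1\{\eta_i\le x\}$, so that $Y(t)-Y^{\rm arr}(t)=a^{-1}\sum_i\zeta_i(t-\tau_i)$. Define

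$$
Y^{\rm ser}(t)=a^{-1}\sum_i\zeta_i(t-i/\lambda).
$$

This process is independent of $A$. Given $A$, the variable $a(Y-Y^{\rm arr}-Y^{\rm ser})(t)$ is a sum of independent centred terms bounded by $1$. Their total variance is at most

$$
\sum_i|F(t-\tau_i)-F(t-i/\lambda)|\le\int\big|A(t-s)-\lfloor\lambda(t-s)\rfloor\big|\,dF(s)\le1+a\int|W(t-s)|\,dF(s).
$$

For bounded $t$, (5) with $t'=T=0$ bounds this by $C_ra$ outside an event of probability at most $\pi(r)$. Since $r$ is arbitrary, Bernstein's inequality shows that $Y(t_j^n)$ and $Y^{\rm arr}(t_j^n)+Y^{\rm ser}(t_j^n)$ are exponentially equivalent.

For $\theta\in\mathbb R^d$, the variables $D_i=\sum_j\theta_j\zeta_i(t_j^n-i/\lambda)$ are independent, centred and uniformly bounded. Since $b^2/a\to0$ and $b^2/a^2=1/n$,

$$
\frac1{b^2}\log E\exp\Big(\frac{b^2}a\sum_iD_i\Big)=\frac{1+o(1)}{2n}\sum_i\operatorname{Var}D_i\longrightarrow\frac12\Big\|\sum_j\theta_je_{t_j}^{\rm ser}\Big\|^2 .
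$$

The limit is one of Riemann sums with mesh $1/\lambda$, dominated by a translate of $\bar F$. Indeed, for $t\le t'$,

$$
\operatorname{Cov}(\zeta_i(t-s),\zeta_i(t'-s))=F(t-s)\bar F(t'-s),\qquad
\mu\int_{\mathbb R}F(t-s)\bar F(t'-s)\,ds=\langle e_t^{\rm ser},e_{t'}^{\rm ser}\rangle .
$$

By the Gärtner–Ellis theorem, $(Y^{\rm ser}(t_j^n))_j\sim(\langle h,e_{t_j}^{\rm ser}\rangle)_j$. The processes $Y^{\rm arr}$ and $Y^{\rm ser}$ are independent, and their kernels are orthogonal. Contraction under addition finishes the proof. ∎

## 5. Proof of the theorem

Fix $M,\varepsilon>0$ and put $K=K_{2M}$. We verify the hypothesis of Lemma 4 for $Z_n=(Q_n-n)/a_n$ and $\psi=\varphi$.

**Step 1: two barriers.** Using Lemma 2 and the compactness and shift invariance of $K$, make the following choices in order. Each is uniform over $y\in K$ and over both signs.

* **(a)** Choose $\kappa\in(0,\beta/10)$ so that $q_\pm[y]:=q[y,\beta\mp10\kappa]$ satisfies $|q_\pm[y](0)-q[y,\beta](0)|+3\kappa\le\varepsilon/2$.
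* **(b)** Choose $\delta>0$ so that $|q_\pm[y](t)-q_\pm[y](0)|\le\kappa/2$ for $0\le t\le\delta$.
* **(c)** Choose bounded Lipschitz functions $f_\pm(y)$ of finitely many values $y(s_1),\dots,y(s_m)$, so that $|f_\pm(y)-q_\pm[y](0)|\le\kappa/2$. They exist by the Stone–Weierstrass theorem.
* **(d)** Choose a bound $r$ for $|f_\pm|$ and $|q_\pm[y]|$. Then choose $T\in\delta\mathbb N$ with $r\bar F(T)\le\kappa$.

For $j\in\mathbb Z$ and $t\in[j\delta,(j+1)\delta)$, put

$$
G_\pm(t)=a^{-1}\big\lfloor af_\pm(Y(j\delta+\cdot))\big\rfloor,\qquad H_\pm=n+aG_\pm,\qquad L_\pm=(H_\pm-n)^+ .
$$

Lemma 1 applies to $H_\pm$. The residuals $R_\pm$ are given by

$$
R_\pm/a=Y-\beta_n+a^{-1}SL_\pm-G_\pm . \tag{6}
$$

**Step 2: replacing $S$ by convolution.** Let $\ell:\mathbb R\to\{0,\dots,\lfloor ra\rfloor\}$ be a deterministic step function. Given $A$, the variable $S\ell(t)$ is a sum of independent indicators, with mean

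$$\sum_i(\chi_i^\ell*F)(t)=(\ell*F)(t)\le ra.$$

By Bernstein's inequality, $P(|S\ell(t)-(\ell*F)(t)|>\kappa a)\le2e^{-ca}$, where $c=c(r,\kappa)>0$.

On $(-\infty,\delta)$, the random function $L_\pm$ lies between

$$
L_\pm\mathbf 1_{[-T,\delta)}\qquad\text{and}\qquad L_\pm\mathbf 1_{[-T,\delta)}+\lfloor ra\rfloor\mathbf 1_{(-\infty,-T)}.
$$

Both belong to a deterministic family of at most $2(ra+1)^{T/\delta+1}$ step functions. At $t\in[0,\delta)$, their convolutions with $F$ differ by at most $ra\bar F(T)\le\kappa a$. A union bound over the family and the monotonicity of $S$ give

$$
\big|a^{-1}SL_\pm(t)-\big((G_\pm)^+*F\big)(t)\big|\le2\kappa \tag{7}
$$

outside an event whose probability is negligible, uniformly in $t\in[0,\delta)$.

Comparison with the constant function $\ell=\lfloor ra\rfloor$ also gives $E(SL_\pm(t))^2\le(ra)^2+ra$. With (6) and Lemma 5, this yields

$$
\sup_{n,t}E(R_\pm(t)/a)^2<\infty. \tag{8}
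$$

**Step 3: the residuals have the right sign.** We claim that

$$
\sup_{0\le t<\delta}P\big(\pm R_\pm(t)/a>-\kappa\big)\quad\text{is $2M$-small.} \tag{9}
$$

By passing to subsequences, it suffices to consider a convergent sequence $t_n\in[0,\delta)$.

Apply Lemma 5 to the finitely many times $t_n$ and $j\delta+s_i$, where $-T\le j\delta\le0$ and $1\le i\le m$. Outside a $2M$-small event, the values of $Y$ at these times are within any prescribed distance of the values of some $y\in K$. Here equicontinuity of $K$ lets us replace $y(\lim t_n)$ by $y(t_n)$.

The functions $f_\pm$ are Lipschitz and $K$ is shift invariant. So (b) and (c) show that, outside a $2M$-small event, some $y\in K$ satisfies

$$
|Y(t_n)-y(t_n)|\le\kappa,\qquad|G_\pm-q_\pm[y]|\le2\kappa\ \text{ on }[-T,\delta)\text{ for both signs}. \tag{10}
$$

By (7), (10) and (d), outside a $2M$-small event we also have

$$
\big|a^{-1}SL_\pm(t_n)-(q_\pm[y]^+*F)(t_n)\big|\le2\kappa+2\kappa+r\bar F(T)\le5\kappa .
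$$

Equation (4) for $q_\pm[y]$ reads

$$
y-\beta+q_\pm[y]^+*F-q_\pm[y]=\mp10\kappa .
$$

Compare its left side with (6), term by term, at time $t_n$. For large $n$, the four errors are at most $\kappa$, $\kappa$, $5\kappa$ and $2\kappa$. Hence $|R_\pm(t_n)/a\pm10\kappa|\le9\kappa$, which proves (9).

**Step 4: comparison.** Let $\Gamma_+=\{Q>H_+\}$ and $\Gamma_-=\{Q<H_-\}$. By Lemma 1, Cauchy–Schwarz and (8),

$$
\kappa\,\bar E\mathbf 1_{\Gamma_\pm}\le\bar E\big[(\kappa\pm R_\pm/a)\mathbf 1_{\Gamma_\pm}\big]\le\bar E(\kappa\pm R_\pm/a)^+\le C\sup_{0\le t<\delta}P\big(\pm R_\pm(t)/a>-\kappa\big)^{1/2}.
$$

By (9), the time average $\bar E(\mathbf 1_{\Gamma_+}+\mathbf 1_{\Gamma_-})$ is $M$-small. The barriers are constant on $[0,\delta)$. So there are deterministic times $u_n\in[0,\delta)$ such that, outside an $M$-small event,

$$
G_-(0)\le\frac{Q(u_n)-n}{a}\le G_+(0).
$$

By (10) and (a), outside a further $2M$-small event, the three numbers $G_-(0)$, $G_+(0)$ and $f_+(Y)$ all lie within $\varepsilon/2$ of the same number $q[y,\beta](0)$. Therefore

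$$
\Big\{\Big|\frac{Q(u_n)-n}{a}-f_+(Y)\Big|>\varepsilon\Big\}\quad\text{is $M$-small.}
$$

The variable $Q(u_n)$ has the stationary law. By Lemma 5 and contraction, $f_+(Y)\sim f_+(y_h)$. By (a) and (c), $|f_+(y_h)-\varphi(h)|\le\varepsilon$ on $B_M$. Lemma 4 now gives $(Q_n-n)/a_n\sim\varphi$, and Lemma 3 identifies the rate function with (2). ∎
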